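# Bell non-locality of Micro-Macro states generated by optical parametric amplification: how many photons can be lost?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplifying one photon of an entangled pair produces a Micro-Macro state, in which a qubit is entangled with a field of $M$ photons. We investigate how much loss is compatible with an assumption-free demonstration of this entanglement, i.e. with a Bell violation in which no event is discarded. For the amplified singlet we construct an exact local model, valid for all measurements, once the mean number of lost photons exceeds a constant. The critical efficiency is therefore $1-\Theta(1/M)$, whatever the inequality. An unbalanced injection overcomes this limit. It tolerates a fractional loss of order $M^{-1/4}$ with homodyne and on/off detectors, and of order $M^{-1/9}(\ln M)^{-5/9}$ with general measurements, so that almost $M^{8/9}$ photons may be lost. In the Macro-Macro regime the doubly amplified singlet obeys the same local model, whereas high-gain down-conversion violates a Bell inequality at every gain with 90% efficiency.

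## I. INTRODUCTION

Schrödinger's argument of 1935 asks whether a microscopic system can be entangled with a macroscopic one. The quantum-injected optical parametric amplifier (QI-OPA), reviewed by De Martini and Sciarrino (2012), makes the question concrete: one photon of a singlet is cloned into a field of $M$ photons. Those authors report interference for $M\gtrsim10^4$, but entanglement only for $M\lesssim12$. They argue that a conclusive test at large $M$ calls for nearly perfect detectors. They leave open both a demonstration free of a priori assumptions and a non-locality test on Macro-Macro states.

The amplified state remains entangled under any partial loss after the amplifier (Sekatski et al., 2010). However, separable states can imitate its postselected data (Pomarico et al., 2011) and approximate its coarse-grained counts (Raeisi et al., 2011). The Bell test of Spagnolo et al. (2011) works at every gain, but tolerates only a bounded number of lost photons. The preselected tests of Stobińska et al. (2013) also become more fragile with the gain. Robust results are known for other systems, such as displaced photons (Bruno et al., 2013; Lvovsky et al., 2013) and tailored many-particle states (Gallego and Dakić, 2021). For the QI-OPA, we know of no Bell test that tolerates a growing number of lost photons, and of no argument that excludes one. Approximate classicality of cloners (Bae and Acín, 2006) cannot decide the matter, since it leaves room for small violations.

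In this paper we show that the answer depends on the injected state. For the singlet, a constant number of lost photons removes every Bell violation. This follows from a general criterion: a state is exactly local whenever the environment almost determines the state of the qubit, within a continuous family of directions. For an injection whose imbalance grows with $M$, we construct tests that survive the loss of $M^{8/9-o(1)}$ photons.

Section II computes the information carried by the lost light. Section III builds the local model, and Section IV applies it to the singlet. Section V presents the loss-tolerant tests, and Section VI treats Macro-Macro states.

## II. OPTICAL PARAMETRIC AMPLIFICATION WITH LOSSES

Alice holds the single photon $A$, and Bob holds the amplified field $B$. Let $g$ be the gain, and put $\bar m=\sinh^2g$, $C=\cosh g$ and $\Gamma=\tanh g$. The field contains $M$ photons on average. It crosses a beam splitter of transmittivity $\eta=1-R$, so that
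$$L=RM$$
photons are lost. After the loss, both parties may perform any POVM with finitely many outcomes. A state is *local* if one local hidden-variable model reproduces all the resulting probabilities. We consider single copies, with no heralding stage before the choice of settings.

We identify pure qubit states with their Bloch vectors. Suppose that a measurement on the lost light returns a guess $\lambda$ for Alice's state, with distribution $\nu$. It decomposes the shared state as
$$\rho=\int\rho^\lambda\,d\nu(\lambda),\qquad \delta:=\int\langle\lambda^\perp|\rho^\lambda_A|\lambda^\perp\rangle\,d\nu(\lambda),\tag{1}$$
where $\delta$ is the mean error of the guess. We evaluate $\delta$ for the two configurations of the amplifier.

### A. Non-collinear amplifier

After relabelling polarizations, the evolution is $U=\exp[g\sum_{j=1}^2(a_j^\dagger b_j^\dagger-a_jb_j)]$. Here $a_j$ are the cloning modes and $b_j$ the anticloning modes. Since $Ua_j^\dagger|0\rangle=C^{-1}a_j^\dagger U|0\rangle$, the amplified singlet is
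$$\frac1{\sqrt2\,C}\sum_j|j\rangle_A\,a_j^\dagger U|0\rangle,$$
with $M=6\bar m+1$ photons in the two beams.

Let the lost part of the $b$ modes be heterodyned, with result $\gamma$. This measurement commutes with $a_j^\dagger$. Alice's unnormalized conditional state therefore has entries $\mathbb E[\alpha_j^*\alpha_l\,|\,\gamma]/2C^2$, times the density of $\gamma$, where $(\alpha,\gamma)$ are the heterodyne variables of the Gaussian state $U|0\rangle$. Their moments are
$$\mathbb E|\alpha_j|^2=C^2,\qquad \mathbb E|\gamma_j|^2=1+R\bar m,\qquad |\mathbb E\,\alpha_j\gamma_j|^2=R\bar mC^2 .$$
Gaussian conditioning gives the conditional state
$$\tfrac12\left(uu^\dagger+v\,\mathbb 1\right),\tag{2}$$
where $u$ is an isotropic complex Gaussian vector and $v=1/(1+R\bar m)$. Take $|\lambda\rangle\propto u$. Then $\nu$ is uniform on the sphere and
$$\delta=\frac v2=\frac1{2(1+R\bar m)}\le\frac3L.\tag{3}$$

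### B. Collinear amplifier

In two orthogonal equatorial modes, suitably phased, the amplifier multiplies both quadratures $x_j=a_j+a_j^\dagger$ by $e^g$. We allow an unbalanced injection, with wave function
$$\Psi_t(x)=\frac{x_1|0\rangle_A+t\,x_2|1\rangle_A}{\sqrt{1+t^2}}\;\frac{e^{-(x_1^2+x_2^2)/4}}{\sqrt{2\pi}},\qquad 0<t\le1 .\tag{4}$$
The singlet corresponds to $t=1$. For every $t$ one has $M=4\bar m+1$ and $M\le e^{2g}\le M+1$.

Homodyning a fraction $T$ of the output measures $\sqrt T e^gx$, with Gaussian noise of variance $1-T$ in each component. Under the Gaussian weight in Eq. (4), the conditional law of $x$ has mean $u$ and covariance $v_T\mathbb 1$, where
$$v_T=\frac{1-T}{1-T+Te^{2g}} .\tag{5}$$
The real vector $u$ is centred Gaussian with covariance $(1-v_T)\mathbb 1$. Relative to the law of $u$, Alice's unnormalized conditional state is
$$\frac{F_t\,(uu^{\mathsf T}+v_T\mathbb 1)\,F_t}{1+t^2},\qquad F_t=\mathrm{diag}(1,t).\tag{6}$$

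For the singlet, take $T=R$ and $|\lambda\rangle\propto u$. Then $\nu$ is uniform on a great circle and
$$\delta=\frac{v_R}2\le\frac1{2L}.\tag{7}$$

## III. A LOCAL MODEL FOR ALL MEASUREMENTS

This section establishes the following statement, which does not refer to any particular amplifier.

**Locality criterion.** *For every probability measure $\nu$ without atoms on the Bloch sphere, there is $\delta_0(\nu)>0$ with the following property. Every state of a qubit and an arbitrary second system that has a decomposition (1) with $\delta\le\delta_0$ is local.*

The models of Werner (1989) and Barrett (2002) exploit white noise, which need not be present here. Bob may steer Alice to pure states, and the resulting zero probabilities must be reproduced exactly.

We start instead from the qubit model of Kochen and Specker (1967), used for Bell correlations by Gisin and Gisin (1999) and Degorre et al. (2005). The hidden-variable distribution that it requires depends on Bob's setting, but only slightly when $\delta$ is small. We shall supply slightly more of every hidden variable than any setting requires, and show that Bob can dispose of the surplus without changing the statistics.

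### A. Responses

Every qubit POVM arises, by local randomization and relabelling, from POVMs $\mathcal A=\{w_k|a_k\rangle\langle a_k|\}$ with at most four rank-one elements. To see this, diagonalize the elements and apply Carathéodory's theorem. It thus suffices to treat these POVMs, for which $\sum_{k\in\mathcal A}w_k=2$. From now on $k$ runs over the outcomes of all of them.

A *response* is a real function $s(k)$ such that

- the mass $|s|=\sum_{k\in\mathcal A}s(k)$ is the same for every $\mathcal A$;
- the norm $\|s\|=\sup_k|s(k)|/w_k$ is finite.

A non-negative response of unit mass is a *strategy* for Alice. A Hermitian operator $\sigma$ defines the response $q[\sigma](k)=w_k\langle a_k|\sigma|a_k\rangle$. For a pure state $r$ we write $q_r$.

For a POVM $\{E_b\}$ of Bob, let $\rho_b=\mathrm{Tr}_B(E_b\rho)$. We seek one fixed family of non-negative responses, indexed by a measure space, which we call the *stock*. For every POVM, Bob must be able to assign outcomes at random to the items of the stock, so that the items assigned to $b$ integrate to $q[\rho_b]$.

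Such a stock is a local model. The hidden variable is an item, drawn in proportion to its mass. Alice follows the normalized response, and Bob announces the assigned outcome.

### B. Representation near a pure state

We first show that, for every pure state $\lambda$ and every $\varepsilon>0$, there is a neighbourhood of $\lambda$ on which
$$q_r=\int p(\mu|r)\,s_\mu\,d\mu,\qquad\|s_\mu-q_\lambda\|\le\varepsilon .\tag{8}$$
Here the $s_\mu$ are strategies, and $p\ge0$ is bounded and Lipschitz in $r$, uniformly in $\mu$.

Let $d\mu$ be the normalized uniform measure on the sphere. For a unit vector $n$, the Kochen-Specker probability density $4(\mu\cdot n)_+$ satisfies
$$\mathbb E\,\mu=\tfrac23n,\qquad\Pr(\mu\cdot y>0)=\tfrac12(1+n\cdot y)\tag{9}$$
for every unit vector $y$.

Choose the basis with $|0\rangle=|\lambda\rangle$, and put $F=\mathrm{diag}(1,z)$ with $0<z\le10^{-3}$. Our neighbourhood consists of the states $|r\rangle\langle r|=c_rF|n\rangle\langle n|F$ with $n$ within $30^\circ$ of the north pole. Only vectors $\mu$ with third component $\mu_3\ge-1/2$ then occur. The operators
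$$T_\mu=\tfrac12F\left(\mathbb 1+\tfrac32\mu\cdot\sigma\right)F$$
have entries $\frac18\le T_{00}\le\frac54$, $|T_{01}|\le\frac34z$ and $|T_{11}|\le z^2$. By Eq. (9), their integral against $4c_r(\mu\cdot n)_+$ is $|r\rangle\langle r|$.

The responses $q[T_\mu]$ can be negative and must be corrected. Call $k$ *rare* if $|\langle a_k|0\rangle|^2\le z$, and let $y_k$ be the Bloch vector of $F|a_k\rangle$. For rare $k$ define
$$e_\mu(k)=w_k\langle a_k|F^2|a_k\rangle\left[\mathbf 1(\mu\cdot y_k>0)-\tfrac12\left(1+\tfrac32\mu\cdot y_k\right)\right],$$
and set $e_\mu(k)=0$ otherwise. Then $|e_\mu(k)|\le zw_k$, and $e_\mu(k)$ averages to zero by Eq. (9).

Let $q'$ be the strategy $q_\lambda$ conditioned on a non-rare outcome, an event of probability at least $1-2z$. For $k\in\mathcal A$ put
$$\tilde s_\mu(k)=q[T_\mu](k)+e_\mu(k)-q'(k)\sum_{k'\in\mathcal A}e_\mu(k').$$
This response has mass $\mathrm{Tr}\,T_\mu$ and the same average as $q[T_\mu]$.

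On a rare outcome it equals $w_k\langle a_k|F^2|a_k\rangle\mathbf 1(\mu\cdot y_k>0)\ge0$. On any other outcome it is at least
$$w_k|\langle a_k|0\rangle|^2\left(\frac18-\frac32\sqrt z-z-\frac{2z}{1-2z}\right)>0 .$$
Moreover $\|\tilde s_\mu-T_{00}\,q_\lambda\|=O(z)$. For $z$ small enough, Eq. (8) follows with $s_\mu=\tilde s_\mu/\mathrm{Tr}\,T_\mu$ and $p=4c_r(\mu\cdot n)_+\mathrm{Tr}\,T_\mu$.

### C. Reference directions

The surplus will be assigned to events in which Alice's state lies near one of finitely many directions $\beta_j$.

Take two distinct points in the support of $\nu$. By compactness there is $c>0$ such that every pure state has squared overlap at least $2c$ with one of them. Fix an integer $N\ge3/c$. The support has no isolated points, so we can choose $N$ support points close to each of the two. We choose these points $\beta_1,\dots,\beta_{2N}$ distinct and pairwise non-orthogonal. Every $\lambda$ then has a set $J_\lambda$ of $N$ indices with $|\langle\lambda|\beta_j\rangle|^2\ge c$.

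Define the *zones* $Z_j=\{k:|\langle a_k|\beta_j\rangle|^2<\zeta\}$. For small $\zeta>0$ they have three properties.

**(a)** The zones are disjoint, because the $\beta_j$ are distinct.

**(b)** In every $\mathcal A$, the total weight $W$ of the outcomes outside $Z_j\cup Z_l$ is bounded below by a positive constant. Indeed, inserting $\sum_kw_k|a_k\rangle\langle a_k|=\mathbb 1$ gives $|\langle\beta_j|\beta_l\rangle|\le2\sqrt\zeta+W$.

**(c)** For $j\in J_\lambda$, the strategy $q_\lambda$ gives $Z_j$ probability at most $1-2/N$ in every $\mathcal A$. Indeed, the sum $G\le\mathbb 1$ of the corresponding POVM elements satisfies $\langle\beta_j|G|\beta_j\rangle\le2\zeta$. Hence $\langle\lambda|G|\lambda\rangle^{1/2}\le\sqrt{2\zeta}+\sqrt{1-c}$, while $1-c\le1-3/N$.

Let $V_j$ be the space of responses that vanish on $Z_j$. Let $f_{jl}\in V_j\cap V_l$ be the strategy equal to $w_k/W$ outside $Z_j\cup Z_l$, and put $f_j=f_{jj}$. By (b) these strategies have finite norm. They are at least $w_k/2$ outside the excluded zones.

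We now extend Eq. (8) to the whole sphere, in the form
$$q_r=\int_\Xi p(\xi|r)\,s_\xi\,d\xi .\tag{10}$$
This representation will have the following properties.

- The space $\Xi$ has finite measure $|\Xi|$ and is partitioned into sets $\Xi_1,\dots,\Xi_{2N}$.
- The $s_\xi$ are non-negative and uniformly bounded, with $s_\xi\in V_j$ for $\xi\in\Xi_j$.
- The functions $p(\xi|\cdot)\ge0$ are uniformly bounded and share a Lipschitz constant $\Lambda$.
- Each $\Xi_j$ contains a point $\xi_j$ of unit measure, with $s_{\xi_j}=f_j$ and $p(\xi_j|\beta_j)>0$.

To construct it, apply Eq. (8) with $\varepsilon=\min\{\zeta/2,\,1/(4N)\}$. Cover the sphere with finitely many of the neighbourhoods, including those centred at the $\beta_j$. Combine the representations with a Lipschitz partition of unity, whose member attached to $\beta_j$ is positive at $\beta_j$.

In the neighbourhood centred at $\beta_j$, every $s_\mu$ is at least $\zeta w_k/2$ outside $Z_j$. For a small fixed $\kappa>0$ we can therefore write $s_\mu=\kappa f_j+(1-\kappa)s'_\mu$, where $s'_\mu$ is a strategy within $1/(2N)$ of $q_{\beta_j}$. We collect the terms $\kappa f_j$ into the point $\xi_j$.

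Each remaining strategy $s$ is within $1/(2N)$ of some $q_\lambda$. By (c), it gives each $Z_j$ with $j\in J_\lambda$ probability at most $1-1/N$. For each $\mathcal A$, we can then couple the outcome $k$ to a uniform index $j\in J_\lambda$ in such a way that $k\notin Z_j$. This follows from the weighted form of Hall's theorem: one index is compatible with outcomes of probability at least $1/N$, and any two indices together are compatible with all outcomes, by (a). Taking the coupling of least Euclidean norm makes the choice measurable.

The coupling splits $s$ into $N$ non-negative responses of mass $1/N$, one in each $V_j$ with $j\in J_\lambda$. Labelling these pieces separately gives Eq. (10).

### D. Exchange between the reference directions

The surplus reaching each $\beta_j$ will depend on Bob's setting, although the total will not. To balance it, we need bounded linear maps that take a list $y=(y_j)$, with $y_j\in V_j$, to responses $H_{jl}(y)=-H_{lj}(y)\in V_j\cap V_l$, such that
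$$\sum_jy_j=0\quad\Longrightarrow\quad\sum_lH_{jl}(y)=y_j\ \text{ for all }j.\tag{11}$$

Put $m_{jl}=(|y_j|-|y_l|)/(2N)$ and $m_0=\sum_l|y_l|/(2N)$. The responses
$$y_j'=y_j-\sum_lm_{jl}f_{jl}-m_0f_j$$
belong to $V_j$ and have zero mass.

There are $2N\ge6$ disjoint zones and at most four outcomes. Each $\mathcal A$ therefore misses some zone, whose index we call $o(\mathcal A)$. On the outcomes of $\mathcal A$ define
$$H_{jl}=m_{jl}f_{jl}+\mathbf 1[l=o(\mathcal A)]\,y'_j-\mathbf 1[j=o(\mathcal A)]\,y'_l .$$
This expression is antisymmetric, has mass $m_{jl}$ for every $\mathcal A$, and vanishes on $Z_j\cup Z_l$. If $\sum_jy_j=0$, then $m_0=0$ and $\sum_jy_j'=0$. Summing over $l$ proves Eq. (11).

For $\xi\in\Xi_i$, let $H^\xi_{jl}$ be the value of $H_{jl}$ on the list with $s_\xi$ in position $i$ and zeros elsewhere. Fix $K\ge2\sup\|H_{jl}^\xi\|$, so that $Kf_{jl}\pm H^\xi_{jl}\ge0$. Everything constructed so far depends only on $\nu$.

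### E. Assembly of the model

Fix a POVM of Bob. Diagonalizing each $\mathrm{Tr}_B(E_b\rho^\lambda)$ and integrating over $\lambda$ gives
$$\rho_b=\int|r\rangle\langle r|\,d\omega_b(r).$$
The same construction couples $\omega=\sum_b\omega_b$ to $\nu$, with $\mathbb E|r-\lambda|^2=4\delta$. Define
$$d_b(\xi)=\int p(\xi|r)\,d\omega_b(r),\qquad d=\sum_bd_b .$$
By Eq. (10) and the Lipschitz bound,
$$q[\rho_b]=\int d_b(\xi)s_\xi\,d\xi,\qquad\Big|d(\xi)-\int p(\xi|\lambda)\,d\nu(\lambda)\Big|\le2\Lambda\sqrt{\delta_0}.\tag{12}$$

Let $d_*$ be the function $d$ for the trivial POVM. Put $e=d-d_*$ and $\Delta=4\Lambda\sqrt{\delta_0}$, so that $|e|\le\Delta$. The responses
$$y_j=\int_{\Xi_j}e(\xi)s_\xi\,d\xi$$
sum to $q[\rho_A]-q[\rho_A]=0$.

The stock consists of three kinds of items, none of which depends on Bob's POVM.

1. For each $\xi$ other than the points $\xi_j$, it contains $[d_*(\xi)+\Delta]\,s_\xi\,d\xi$.
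2. For each $j<l$, each $\xi\in\Xi$ and each sign, it contains $\Delta\,(Kf_{jl}\pm H^\xi_{jl})\,d\xi$.
3. For each $j$, it contains the single item
$$[d_*(\xi_j)+\Delta]f_j-\Delta\int_{\Xi_j}s_\xi\,d\xi-\Delta K|\Xi|\sum_{l\ne j}f_{jl}.$$

The third kind is non-negative when $\delta_0$ is small. Indeed, $\int p(\xi_j|\lambda)\,d\nu>0$ because $\beta_j$ is in the support of $\nu$, so Eq. (12) bounds $d_*(\xi_j)$ away from zero. The subtracted terms lie in $V_j$ and have norm $O(\Delta)$, while $f_j\ge w_k/2$ outside $Z_j$. This fixes $\delta_0(\nu)$.

Bob sorts the items into slots labelled by $\Xi$.

- An item of the first kind, with $\xi\in\Xi_j$, goes to slot $\xi$ with probability $d(\xi)/[d_*(\xi)+\Delta]$. Otherwise it goes to slot $\xi_j$.
- An item of the second kind goes to slot $\xi_j$ with probability $\frac12[1\pm e(\xi)/\Delta]$. Otherwise it goes to slot $\xi_l$.
- An item of the third kind goes to slot $\xi_j$.

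An ordinary slot $\xi$ receives $d(\xi)s_\xi\,d\xi$. Slot $\xi_j$ receives from the first and third kinds
$$d(\xi_j)f_j-y_j-\Delta K|\Xi|\sum_{l\neq j}f_{jl}.$$
From the second kind it receives, by Eq. (11),
$$\sum_{l\ne j}\int_\Xi\left[\Delta Kf_{jl}+e(\xi)H^\xi_{jl}\right]d\xi=\Delta K|\Xi|\sum_{l\ne j}f_{jl}+y_j .$$
The total is $d(\xi_j)f_j$, so every slot receives exactly $d(\xi)s_\xi\,d\xi$.

In slot $\xi$, Bob announces $b$ with probability $d_b(\xi)/d(\xi)$. By Eq. (12), outcome $b$ collects $q[\rho_b]$. This completes the proof of the criterion.

## IV. MICRO-MACRO SINGLET: THE CRITICAL EFFICIENCY

### A. Threshold in the number of lost photons

The measures $\nu$ found in Section II have no atoms and depend on neither $g$ nor $\eta$. By Eqs. (3) and (7), the criterion applies as soon as $L$ exceeds an absolute constant $L_0$.

Conversely, let $|\Phi\rangle$ be the lossless amplified singlet and $\hat n$ the photon number of the field. The event in which no photon is lost gives
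$$\langle\Phi|\rho|\Phi\rangle\ge\langle\Phi|\eta^{\hat n/2}|\Phi\rangle^2\ge\eta^M\ge1-L,$$
by the inequalities of Jensen and Bernoulli. Let Bob use the optimal CHSH observables on the span of the two macrostates, and answer $+1$ elsewhere. The CHSH operator has eigenvalue $2\sqrt2$ on $|\Phi\rangle$ and is bounded below by $-2\sqrt2$. Its mean is therefore at least $2\sqrt2(1-2L)$, which exceeds 2 for $L\le0.14$. A violation in this regime was already found by Spagnolo et al. (2011).

**Result 1.** *There is a constant $L_0$ such that, for both amplifiers and every gain, the amplified singlet is non-local if $L\le0.14$ and local for all POVMs if $L\ge L_0$. The critical efficiency over all Bell tests satisfies*
$$\frac{0.14}{M}\le1-\eta_c\le\frac{L_0}{M}.\tag{13}$$

Two extensions follow. First, if the anticloning beam of the non-collinear amplifier is discarded, Eq. (3) holds with $R=1$. The state of the photon and the clones is then local for $M\ge L_0$, even with perfect detectors.

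Second, no fixed imbalance $t$ changes the conclusion. In Eq. (6) take $T=R$ and $|\lambda\rangle\propto F_tu$. The error is at most $v_R$. The law of $\lambda$ has the form $(1-v_R)\nu_t+v_R\nu'$, where $\nu_t$ has no atoms and depends only on $t$. Redrawing $\lambda$ from $\nu_t$ in the second component gives Eq. (1) with $\nu=\nu_t$ and $\delta\le2v_R\le2/L$.

### B. Comparison with coherent-state superpositions

Consider $(|0\rangle|\alpha\rangle+|1\rangle|-\alpha\rangle)/\sqrt2$ after the same loss. Alice's $\sigma_x$ has correlation $e^{-2R|\alpha|^2}$ with Bob's parity. Her $\sigma_z$ has correlation $(1-e^{-4\eta|\alpha|^2})^{1/2}$ with his optimal discrimination of the two branches. Optimizing Alice's two settings in the $xz$ plane gives the CHSH value
$$2\left(1-e^{-4\eta|\alpha|^2}+e^{-4R|\alpha|^2}\right)^{1/2},$$
which exceeds 2 for every $\alpha\ne0$ when $\eta>1/2$.

Here the environment records one of two antipodal directions, with $\delta\to0$ as $|\alpha|\to\infty$ at fixed loss. The hypothesis on $\nu$ therefore cannot simply be dropped. The example also qualifies the resilience of the QI-OPA states. Their Bures distance decays more slowly than that of coherent-state superpositions (De Martini and Sciarrino, 2012), yet their non-locality vanishes exactly, while that of the coherent-state superposition only becomes exponentially small.

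## V. UNBALANCED INJECTION: HOW TO DEMONSTRATE NON-LOCALITY

We now let $t$ in Eq. (4) decrease with $M$. The use of weak entanglement against loss goes back to Eberhard (1993) and is related to the argument of Hardy (1993). Photon counting and homodyning were combined in Bell tests on other states by Sangouard et al. (2011) and Töppel and Stobińska (2014), among others.

### A. The Bell inequality

Alice has $2n$ binary settings $A_i$, with $i=\pm1,\dots,\pm n$. Bob has one binary setting $Y$, and one setting $B$ whose outcome is an index $i$. Every local model obeys
$$I=\Pr(Y{=}1)-\sum_i\Pr(Y{=}1,A_i{=}0)-\sum_i\Pr(B{=}i,A_i{=}1)\le0 .\tag{14}$$
Indeed, in a deterministic assignment with $Y=1$, either some $A_i$ vanishes or $A_B=1$. This family of inequalities appears in Pironio (2014) and Yu and Oh (2017).

Choose the non-uniform angles
$$\theta_{\pm i}=\pm h\left(i+\frac{i^3}{n}\right),\qquad h=\frac{\pi}{2n(n+1)},$$
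so that $\theta_0=0$ and $\theta_n=\pi/2$. The outcome $A_i=1$ is the projection onto the direction $|1\rangle-t\cot\theta_i|0\rangle$.

For the setting $B$, Bob homodynes both modes. Equation (6) applies with $T=\eta$, and we write $v=v_\eta$. He expresses his result as $u=\varrho(\sin\theta,\cos\theta)$, with $\varrho$ real and $|\theta|\le\pi/2$. He outputs $\pm i$ when $\pm\theta\in(\theta_{i-1},\theta_i]$.

Under the Gaussian law, $\theta$ is uniform and independent of $\varrho^2$, and $\mathbb E\varrho^2\le2$. By Eq. (6), the weight of $A_i=1$ given $u$ is at most
$$\frac{t^2}{1+t^2}\;\frac{\varrho^2\sin^2(\theta_i-\theta)+v}{\sin^2\theta_i}.$$

For $i\ge1$, the cell width $\Delta_i=\theta_i-\theta_{i-1}$ is at most $h(1+3i^2/n)$. Using $(1+3b)^3\le(1+27b)(1+b)^2$ with $b=i^2/n$, we find
$$\sum_{i=1}^n\frac{\Delta_i^3}{\theta_i^2}\le h\sum_{i=1}^n\left(\frac1{i^2}+\frac{27}n\right)\le29h,\qquad\sum_{i=1}^n\frac{\Delta_i}{\theta_i^2}\le\frac5h .$$
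Since $\sin\theta_i\ge2\theta_i/\pi$, integration over the cells gives
$$(1+t^2)\sum_i\Pr(B{=}i,A_i{=}1)\le\frac{\pi t^2}2\sum_{i=1}^n\frac{\frac23\Delta_i^3+v\Delta_i}{\theta_i^2}\le t^2\left(31h+\frac{8v}h\right).\tag{15}$$

The setting $Y$ is a test on mode 1 alone. Let $Y=1$ have probability $P$ when the vacuum is injected into that mode, and $\chi P$ when a photon is injected. Mode 2 is traced out, so Alice's unnormalized state for $Y=1$ is $\mathrm{diag}(\chi P,\,t^2P)/(1+t^2)$. Since $\sum_i\cot^2\theta_i\le4/h^2$,
$$(1+t^2)\sum_i\Pr(Y{=}1,A_i{=}0)\le2n\chi P+\frac{4t^4P}{h^2}.\tag{16}$$

Combining Eqs. (15) and (16),
$$\frac{(1+t^2)\,I}{t^2P}\ge1-\frac{4t^2}{h^2}-\frac{31h}P-\frac{2n\chi}{t^2}-\frac{8v}{hP}.$$
Set $n=\lceil14/\sqrt P\rceil$ and $t=h/4$. Then $\pi P/480\le h\le\pi P/392$. The first two subtracted terms are each at most $1/4$, and the last two are $O(\max\{\chi,v\}P^{-5/2})$. Hence there are absolute constants $c_0,c_0'>0$ such that
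$$\max\{\chi,v\}\le c_0P^{5/2}\quad\Longrightarrow\quad I\ge c_0'P^3>0 .\tag{17}$$
For $\eta\ge1/2$, Eq. (5) gives $v\le2R/M$. It remains to choose $Y$.

### B. On/off detection

Let $Y=1$ mean that no photon is detected in mode 1. The relevant probabilities are the means of $R^{\hat n_1}$ in a squeezed vacuum and in a squeezed photon:
$$P=\frac1{C\,(1-\Gamma^2R^2)^{1/2}}=D^{-1/2},\qquad\chi P=\frac R{C^3(1-\Gamma^2R^2)^{3/2}}=RD^{-3/2},$$
where $D=1+\bar m(1-R^2)\le M$.

Thus $\max\{\chi,v\}\le2R/D$, and Eq. (17) applies whenever $R\le\frac12c_0M^{-1/4}$. The violation is at least of order $M^{-3/2}$.

### C. A non-Gaussian measurement

A different test increases $P$ while keeping $\chi=O(R/M)$. Take $1/M\le R\le1/2$, with $M$ large.

Bob first applies to mode 1 a quantum-limited phase-insensitive amplifier of gain $1/\eta$. Together with the loss, this amounts to random Gaussian displacements of variance $2R/\eta$ in both quadratures. He then undoes the squeezing. An injected wave function $\psi(x)$ becomes $\psi(x-s)e^{ikx}$, where $s$ and $k$ are independent centred Gaussian variables with
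$$\sigma_s^2=\frac{2R}{\eta}e^{-2g}=O(R/M),\qquad\sigma_k^2=\frac{R}{2\eta}e^{2g}=\Theta(RM).$$

Finally, he projects onto the state whose Fourier transform is constant on $[-Q,Q]$ and zero outside, with $Q=4\max\{\sigma_k,1\}\sqrt{\ln M}$. The success probability is
$$\frac1{2Q}\;\mathbb E\left|\int_{-Q-k}^{Q-k}\hat\psi(\kappa)\,e^{-i\kappa s}\,d\kappa\right|^2 .$$

The two inputs are $\psi_0\propto e^{-x^2/4}$ and $\psi_1=x\psi_0$. Their Fourier transforms are proportional to $e^{-\kappa^2}$ and $\kappa e^{-\kappa^2}$, so the integral is always bounded. For $|k|\le Q/2$ it equals $\sqrt{2\pi}\,\psi(-s)+O(e^{-Q^2/4})$. The event $|k|>Q/2$ has probability at most $2M^{-2}$.

Since $\psi_0(0)\ne0$ and $|\psi_1(s)|\le|s|$, we obtain
$$P=\Theta(1/Q)=\Theta\big((RM\ln M)^{-1/2}\big),\qquad\chi=O(\sigma_s^2+M^{-2})=O(R/M).$$
Equation (17) applies when $R^{9/4}M^{1/4}(\ln M)^{5/4}$ is below an absolute constant. Losses smaller than $1/M$ are covered too, because Bob can add loss himself.

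**Result 2.** *There are constants $c_1,c_2>0$ such that, for all sufficiently large $M$, the collinear QI-OPA with a suitable single-photon injection (4) violates inequality (14), with no discarded events,*

- *for $1-\eta\le c_1M^{-1/4}$, using homodyne and on/off detection on the field;*
- *for $1-\eta\le c_2M^{-1/9}(\ln M)^{-5/9}$, using general measurements after the loss.*

The tolerated number of lost photons is of order $M^{3/4}$ in the first case and $M^{8/9}(\ln M)^{-5/9}$ in the second. Alice's detection is taken to be ideal. By Section IV, any unbounded tolerance requires $t$ to vary with $M$.

## VI. MACRO-MACRO STATES

### A. Dual amplification of an entangled pair

De Martini and Sciarrino (2012) suggest amplifying both photons of a singlet as a route to loophole-free tests. Any amplification, loss and measurement on Alice's side together form a POVM on her original qubit. Result 1 therefore applies: the doubly amplified singlet is local as soon as either side loses $L_0$ photons on average.

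### B. High-gain spontaneous down-conversion

The other source considered in that review behaves differently. After relabelling polarizations, its state is
$$C^{-2}\exp\left[\Gamma(a_1^\dagger b_1^\dagger+a_2^\dagger b_2^\dagger)\right]|0\rangle .$$
Bell tests on this state were studied by Rosołek et al. (2015) and Schlichtholz et al. (2022), who evaluate the effect of loss numerically. We use polarizers and on/off detectors, as do Caprara Vivoli et al. (2015) and Kumar et al. (2021). Following Drummond (1983), we let the angles shrink with the intensity.

Behind a polarizer along $u$, the no-click operator is the second quantization of $Z_u=\mathbb 1-\eta uu^{\mathsf T}$. Its mean is $1/(1+\eta\bar m)$. With $D$ as in Section V.B, the joint no-click probability at relative angle $\theta$ is
$$P(\theta)=\frac{(1-\Gamma^2)^2}{\det(\mathbb 1-\Gamma^2Z_uZ_{u'})}=\frac1{D\,(1+k\sin^2\theta)},\qquad k=\frac{\eta^2\bar m(\bar m+1)}D\ge\eta^2\bar m .$$

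For the settings $(0,2\theta)$ and $(\theta,-\theta)$, the Clauser-Horne (1974) inequality reads $3P(\theta)-P(3\theta)\le2/(1+\eta\bar m)$. Equivalently,
$$\frac{k\sin^23\theta}{1+k\sin^23\theta}-\frac{3k\sin^2\theta}{1+k\sin^2\theta}\le\frac{2R\eta\bar m}{1+\eta\bar m}.\tag{18}$$

The right side is at most $2Rk/(\eta+k)$, and hence at most $0.2k/(0.9+k)$ for $\eta\ge0.9$. Choose $\sin^2\theta=S=1/(7+10k)$ and use $\sin^23\theta\ge S(9-24S)$. The left side is then at least
$$k\,\frac{126+522k+420k^2}{343+1792k+3299k^2+2090k^3}.$$
This exceeds $0.2k/(0.9+k)$ for every $k>0$, because cross-multiplication leaves the positive polynomial $44.8+237.4k+240.2k^2+2k^3$.

**Result 3.** *High-gain down-conversion violates the Clauser-Horne inequality at every gain $g>0$, with on/off detectors of efficiency $\eta\ge0.9$ on both sides.*

At large gain the violation is of order $1/\bar m$.

## VII. CONCLUSIONS AND PERSPECTIVES

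For the Micro-Macro singlet, the need for nearly perfect detection is a property of the state. Its critical efficiency is $1-\Theta(1/M)$ over all Bell inequalities and all measurements, although it remains entangled far below that value. The same amplifier, with an unbalanced injection, tolerates the loss of almost $M^{8/9}$ photons. Of the two Macro-Macro sources considered, only high-gain down-conversion permits a test at an efficiency independent of the size.

Results 1 and 2 are scaling laws. We have not optimized their constants, and the construction of Section III gives no realistic value of $L_0$. The states of Section V are weakly entangled, and their violations decrease as a power of $M$. The local model does not cover filtering before the choice of settings (Popescu, 1995), nor joint measurements on several copies.

Two questions remain open: the true value of $L_0$, and whether some single-photon injection tolerates a loss that does not vanish as $M\to\infty$.
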